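# Infinite-width training dynamics of transformers with standard softmax attention

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wide neural networks are commonly analyzed through the neural tangent kernel (NTK), which becomes deterministic and constant as the width grows. For transformers, this description has required either replacing the usual $1/\sqrt d$ attention scaling by $1/d$ or sending the number of heads to infinity. We determine the training limit without either modification, for any fixed depth and number of heads, with residual connections, normalization and all parameters trained. Viewed as functions of the input *and of the attention matrices*, the scores and the output converge to Gaussian fields that evolve under a deterministic kernel. The limiting transformer is a nonlinear composition of these fields. At width $n$, the error is $O_p(n^{-1/2+\varepsilon})$, uniformly over inputs and bounded time intervals. For the squared loss and training sequences with distinct last tokens, the loss decays exponentially and the same bound holds for all time. We also prove that the classical picture fails: for almost every choice of labels, the limiting tangent kernel is random and changes during training, and the attention matrices move by an amount of order one.

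## 1 Introduction

Infinite-width limits are among the few tools that describe the training of deep networks exactly. Under the NTK parametrization, a wide network starts as a Gaussian process and trains like a linear model with a fixed, deterministic kernel (Jacot et al., 2018; Chizat et al., 2019). This holds for a large class of architectures (Yang, 2020; Yang and Littwin, 2021).

However, the attention mechanism of Vaswani et al. (2017) lies outside that class. An attention score is an inner product of two $d$-dimensional vectors divided by $\sqrt d$. It lives on the scale of the central limit theorem, so it stays random as $d\to\infty$. Through the softmax, it then changes the covariance of every later layer.

In this paper, we find the limit of gradient-based training for such transformers when the number of heads is fixed. We treat the attention matrices as free inputs and call the result the *clamped network*. The clamped network linearizes in its parameters, although the transformer does not.

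The main difficulty is that the attention matrices substituted into the clamped network depend on all earlier weights and change during training. The approximation must therefore hold for all attention matrices at once, together with its derivatives.

### 1.1 Relevant literature

Earlier work on wide transformers falls into two groups.

*Limits at initialization.* Gaussian limits hold under $1/d$ scaling (Yang, 2019) or with infinitely many heads (Hron et al., 2020). Sakai et al. (2025) derive the non-Gaussian limit of one standard attention layer with finitely many heads. They list the extension of infinite-width tools to this non-Gaussian setting as an open problem. The preprint arXiv:2612.43392 extends their limit to finitely many layers and allows matrix reuse. Agazzi et al. (2026) prove quantitative limits that include attention with $1/d$ scaling. Their Remark 2.3 notes that the standard scaling requires a further argument.

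*Training.* The NTK is known with infinitely many heads (Hron et al., 2020) and under $1/d$ scaling (Yang, 2020; Yang and Littwin, 2021). Wu et al. (2023) prove global convergence with standard scaling under LeCun and He initializations, but identify a limiting kernel only under $1/d$ scaling. Arda et al. (2026) give finite-time guarantees for shallow transformers. Bordelon et al. (2024) and the preprint arXiv:2612.50218 study different parametrizations, designed for feature learning. To our knowledge, the training limit in the NTK parametrization with standard attention and finitely many heads has not been determined.

The closest ideas come from networks with finite bottlenecks. These converge to compositions of Gaussian processes (Agrawal et al., 2020), and their tangent kernels need not be constant (Liu et al., 2020). Littwin et al. (2021) derive the training dynamics for one bottleneck followed by a single hidden layer, and leave deeper networks open. In our analysis the attention matrices act as bottlenecks, each followed by a network of arbitrary depth. Holding attention patterns fixed is also a familiar device in interpretability (Elhage et al., 2021).

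### 1.2 Our contributions

1. **An explicit training limit with a rate.** We identify the limit of the outputs, attention matrices and tangent kernel under gradient flow and gradient descent, with error $O_p(n^{-1/2+\varepsilon})$ (Theorems 1 and 2). No non-degeneracy of the data is assumed. At initialization, this gives a Wasserstein rate for the whole input-output map (Corollary 1).

2. **Global convergence and an approximation for all time.** If the last tokens of the training sequences are distinct, the squared loss decays exponentially for arbitrary labels. The approximation then extends to the fully trained network (Theorem 3).

3. **Failure of the constant-kernel description.** For every depth and number of heads, the limiting tangent kernel is random and, for almost all labels, moves during training (Theorem 4).

### 1.3 Organization of the paper

Section 2 defines the transformer and its clamped version. Section 3 states the results, and Section 4 discusses their limitations. All proofs are in the appendix.

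## 2 Transformer and clamped network

### 2.1 Architecture and training

Fix the depth $L$, the number of heads $H$, the sequence length $T$, the token dimension $d_0$ and a constant $\gamma>0$. The width $n$ is a multiple of $H$, and $d\equiv n/H$. An input is $x=(x_1,\dots,x_T)\in\mathcal X\equiv[-1,1]^{d_0T}$, where the tokens may contain positional encodings. For $h\in\mathbb R^n$, let $\mathrm{RMS}(h)\equiv h/(\gamma+|h|^2/n)^{1/2}$.

Set $h^0_a=W_Ex_a$. For layers $\ell\in[L]$, heads $j\in[H]$ and positions $a,b\in[T]$, define

$$
\begin{aligned}
u^\ell_a&=\mathrm{RMS}(h^{\ell-1}_a),\qquad q^{\ell j}_a=n^{-1/2}W_Q^{\ell j}u_a^\ell,\qquad k^{\ell j}_a=n^{-1/2}W_K^{\ell j}u_a^\ell,\\
S^{\ell j}_{ab}&=d^{-1/2}\langle q^{\ell j}_a,k^{\ell j}_b\rangle,\qquad P^{\ell j}=\mathrm{softmax}(S^{\ell j}),\\
g^\ell_a&=h^{\ell-1}_a+n^{-1}\sum_{j,b}P^{\ell j}_{ab}\,W_O^{\ell j}W_V^{\ell j}u^\ell_b,\\
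y^\ell_a&=n^{-1/2}W_1^\ell\,\mathrm{RMS}(g^\ell_a)+c^\ell,\qquad h^\ell_a=g^\ell_a+n^{-1/2}W_2^\ell\,\phi(y^\ell_a).
\end{aligned}\tag{1}
$$

The softmax acts on rows, with or without a causal mask. The matrices $W_Q,W_K,W_V$ are $d\times n$, the matrix $W_O$ is $n\times d$, and $W_1,W_2$ are $n\times n$. The output is

$$\hat f_n(x;\theta)\equiv n^{-1/2}\langle w,u_T^{L+1}\rangle,\qquad u^{L+1}_T\equiv\mathrm{RMS}(h^L_T).$$

The vector $\theta$ collects all matrices, the biases $c^\ell$ and the readout $w$. We write $\hat P_n(x;\theta)$ for the collection of attention matrices. The tangent kernel is $\hat{\mathcal K}_n(x,x';\theta)\equiv\langle\nabla_\theta\hat f_n(x;\theta),\nabla_\theta\hat f_n(x';\theta)\rangle$.

Given training inputs $x^1,\dots,x^N$ and a loss $\Psi$, the parameters follow

$$\frac{d\theta_t}{dt}=-\nabla_\theta\Psi\big(\hat f_n(x^1;\theta_t),\dots,\hat f_n(x^N;\theta_t)\big).\tag{2}$$

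### 2.2 Clamping the attention matrices

Delete the equation $P=\mathrm{softmax}(S)$ from (1) and regard $P$ as an input. The scores and the output become functions of

$$z=(x,P)\in\mathcal Z\equiv\mathcal X\times[0,1]^{LHT^2}.$$

Denote this collection of functions by $\hat G_n(\theta)$. Let $\mathbb A=\mathbb A_m$ be the $L^2$-Sobolev space on $\mathcal Z$ of a fixed integer order $m>3+\frac12\dim\mathcal Z$. Then $\hat G_n(\theta)$ lies in the Hilbert space $\mathbb G\equiv\mathbb A^{LHT^2+1}$, which does not depend on $n$.

For any $G=(S,F)\in\mathbb G$, define $\Pi_x(G)=(P^1,\dots,P^L)$ recursively, and then $\Gamma_x(G)$, by

$$P^{\ell j}=\mathrm{softmax}\,S^{\ell j}(x,P^1,\dots,P^{\ell-1},0,\dots,0),\qquad \Gamma_x(G)\equiv F\big(x,\Pi_x(G)\big).\tag{3}$$

The clamped scores of layer $\ell$ do not depend on $P^\ell,\dots,P^L$. Hence, with $\hat\Theta_n\equiv D\hat G_n(D\hat G_n)^*$, we have the exact identities

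$$\hat f_n(x)=\Gamma_x(\hat G_n),\quad \hat P_n(x)=\Pi_x(\hat G_n),\quad \hat{\mathcal K}_n(x,x')=\big\langle\nabla\Gamma_x(\hat G_n),\hat\Theta_n\nabla\Gamma_{x'}(\hat G_n)\big\rangle.\tag{4}$$

Because $\mathbb A\subset C^3(\mathcal Z)$, the maps $\Gamma_x$ and $\Pi_x$ are $C^2$ on $\mathbb G$. By the chain rule, they and their first two derivatives are bounded by a polynomial in $\|G\|$, uniformly in $x$.

## 3 Theoretical results

Section 3.1 states the limit theorems, and Section 3.2 comments on them. Section 3.3 shows that the limit differs from kernel regression.

### 3.1 General theory: a nonlinear flow of Gaussian fields

**Assumption 1 (Network).** The entries of $\theta_0$ are independent $N(0,1)$. The activation $\phi$ is smooth and not a polynomial, and each of its derivatives has polynomial growth.

**Assumption 2 (Loss).** The function $\Psi:\mathbb R^N\to[0,\infty)$ is $C^2$.

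**Form of the limit.** Appendix S1 defines deterministic kernels $\Sigma^\ell_{aa'}(z,z')$ and $\Lambda^\ell_{aa'}(z,z')$ by an explicit recursion. Let $G_0=(S_0,F_0)$ be the centered Gaussian field whose blocks $S_0^{\ell j}$ and $F_0$ are independent, with the covariances below. Let $\Theta$ be the block-diagonal covariance operator on $\mathbb G$ whose kernel is given in the last column.

| Block | Covariance of $G_0$ | Kernel of $\Theta$ |
|---|---|---|
| $S^{\ell j}$, entries $ab$ and $a'b'$ | $\Sigma^\ell_{aa'}\Sigma^\ell_{bb'}$ | $2\Sigma^\ell_{aa'}\Sigma^\ell_{bb'}+\Lambda^\ell_{aa'}\Sigma^\ell_{bb'}+\Sigma^\ell_{aa'}\Lambda^\ell_{bb'}$ |
| $F$ | $\Sigma^{L+1}_{TT}$ | $\Sigma^{L+1}_{TT}+\Lambda^{L+1}_{TT}$ |

*Table 1: The limiting kernels, all evaluated at $(z,z')$.*

With $\mathcal L(G)\equiv\Psi(\Gamma_{x^1}(G),\dots,\Gamma_{x^N}(G))$, the limiting dynamics are

$$\frac{dG_t}{dt}=-\Theta\,\nabla\mathcal L(G_t).\tag{5}$$

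The derivative of $\mathcal L$ is a finite combination of point evaluations. Thus (5) involves only the kernels in Table 1 and does not depend on $m$. Define

$$f_t(x)\equiv\Gamma_x(G_t),\qquad P_t(x)\equiv\Pi_x(G_t),\qquad\mathcal K_t(x,x')\equiv\langle\nabla\Gamma_x(G_t),\Theta\nabla\Gamma_{x'}(G_t)\rangle.$$

**Theorem 1 (Linearization of the clamped network).** *Suppose Assumption 1 holds. For each $n$ there is a coupling of $\theta_0$ and $G_0$ such that*

$$\delta_n(R)\equiv\|\hat G_n(\theta_0)-G_0\|+\sup_{|\theta-\theta_0|\le R}\Big(\|\hat\Theta_n(\theta)-\Theta\|+\|D^2\hat G_n(\theta)\|\Big)$$

*satisfies $\|\delta_n(R)\|_{L^p}=O(n^{-1/2+\varepsilon})$ for all fixed $R,p<\infty$ and $\varepsilon>0$.*

The polynomial Lipschitz bound on $\Gamma_x$ and Hölder's inequality give the following consequence.

**Corollary 1 (Rate at initialization).** *Under Assumption 1, the $p$-Wasserstein distance between the laws of $\hat f_n(\cdot;\theta_0)$ and $f_0$ on $C(\mathcal X)$, with the supremum norm, is $O(n^{-1/2+\varepsilon})$.*

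From now on we use the coupling of Theorem 1. The error at time $t$ is

$$\mathcal E_n(t)\equiv\sup_{x,x'\in\mathcal X}\Big(|\hat f_n(x;\theta_t)-f_t(x)|+|\hat P_n(x;\theta_t)-P_t(x)|+|\hat{\mathcal K}_n(x,x';\theta_t)-\mathcal K_t(x,x')|\Big).$$

**Theorem 2 (Training limit).** *Suppose Assumptions 1 and 2 hold, and let $\varepsilon>0$.*

1. *Equations (2) and (5) have unique global solutions. For every $\tau<\infty$, we have $\sup_{t\le\tau}\mathcal E_n(t)=O_p(n^{-1/2+\varepsilon})$.*
2. *The same bound holds for any fixed number of gradient descent steps with any fixed step size $\eta$, with (5) replaced by $G_{t+1}=G_t-\eta\Theta\nabla\mathcal L(G_t)$.*

**Theorem 3 (Global convergence).** *Suppose Assumption 1 holds, $\Psi(f)=\frac12\sum_i(f_i-Y_i)^2$, and the last tokens $x^1_T,\dots,x^N_T$ are distinct. There is a deterministic $\lambda>0$, independent of $n$ and of the labels, such that:*

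1. *The flow $G_t$ converges to a limit $G_\infty$ with $\Gamma_{x^i}(G_\infty)=Y_i$ for all $i$.*
2. *With probability tending to one, $\theta_t$ converges, and for all $t$ its loss is at most $e^{-2\lambda t}$ times the initial loss.*
3. *For every $\varepsilon>0$, we have $\sup_{t\ge0}\mathcal E_n(t)=O_p(n^{-1/2+\varepsilon})$.*

### 3.2 Remarks on the assumptions and the proofs

**Remark 1 (Scope).** Assumption 1 includes GELU, SiLU and $\tanh$. Assumption 2 includes the squared and logistic losses. Absorbing the factors $n^{-1/2}$ into the weights gives the usual initialization with variance $1/n$. The step size then becomes $\eta/n$ for those weights, and remains $\eta$ for the embedding and biases.

**Remark 2 (Proof techniques).** Two features drive the proof. First, we treat each neuron as an element of the algebra $\mathbb A$, which controls all attention matrices and derivatives at once. Second, after clamping, the hidden states no longer depend on $W_Q$ or $w$. Every output and every sensitivity to a hidden neuron is therefore conditionally Gaussian.

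We combine these with known ideas. Layerwise Gaussian coupling is due to Basteri and Trevisan (2024), and Sobolev spaces are used for functional limits of networks by Favaro et al. (2025). A finite-dimensional form of the square-root inequality in Lemma S1 appears in Eldan et al. (2020). Bounding the Hessian by the largest sensitivity follows Liu et al. (2020).

### 3.3 Failure of the constant-kernel description

Although $\Theta$ is deterministic and constant, the kernel $\mathcal K_t$ also contains the factors $\nabla\Gamma_x(G_t)$. The next result shows that these factors matter.

**Theorem 4 (The tangent kernel is random and moves).** *Suppose Assumption 1 holds and $\Psi$ is the squared loss. Let $x=x^1$ be a training input with $x_T\neq0$ whose tokens are not all equal.*

1. *The law of $\mathcal K_0(x,x)$ has no atoms.*
2. *For Lebesgue-almost every $(Y_1,\dots,Y_N)$, almost surely,*
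$$\frac{d}{dt}\mathcal K_t(x,x)\Big|_{t=0}\ne0\qquad\text{and}\qquad\frac d{dt}P_t(x)\Big|_{t=0}\neq0.$$

**Implication at finite width.** For such labels and every $\tau>0$, Theorems 2 and 4 show that

$$\sup_{t\le\tau}\big|\hat{\mathcal K}_n(x,x;\theta_t)-\hat{\mathcal K}_n(x,x;\theta_0)\big|$$

converges in law to a strictly positive random variable. The same holds for the displacement of the attention matrices. Under $1/d$ scaling, by contrast, the tangent kernel is frozen in the limit (Yang and Littwin, 2021).

## 4 Conclusion and discussion

A wide transformer with standard attention is a composition of Gaussian fields, and training moves each field through a fixed kernel. This gives a quantitative training limit in which attention patterns are learned even under the NTK parametrization.

Two limitations remain.

- **Repeated last tokens.** Theorems 1 and 2 allow arbitrary data. Theorem 3 requires distinct last tokens, which is typical for continuous inputs but not for text. Without this condition, our lower bound on the kernel can degenerate as attention saturates.
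- **Other regimes.** The depth, sequence length, number of heads and sample size are fixed, and we do not track the dependence of the constants on them. The proofs do not cover ReLU, tied weights or non-Gaussian initialization.

---

# Appendix: Supplementary Material

**Notation.** We write $X_n\prec a_n$ if $\|X_n\|_{L^p}\le C_{p,\varepsilon}n^\varepsilon a_n$ for all $p<\infty$ and $\varepsilon>0$. Such bounds can be added and multiplied. If they hold with uniform constants for polynomially many variables, they also hold for the maximum.

For $v\in\mathbb A^\nu$, let $|v|^2\equiv\sum_i\|v_i\|^2$ and $|v|_\infty\equiv\max_i\|v_i\|$. A real matrix has the same operator norm on $\mathbb A^\nu$ as on $\mathbb R^\nu$. Linear and bilinear maps carry their operator norms unless marked HS (Hilbert–Schmidt). Constants $C$ do not depend on $n$.

## S1 Explicit form of the limiting kernels

All kernels here are functions of $\alpha=(a,z)$ and $\alpha'=(a',z')$. We attach two kernels $C_v,\dot C_v$ to each of $v=h^\ell,g^\ell,y^\ell$. Write

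$$s_v\equiv(\gamma+C_v(\alpha,\alpha))^{-1/2},\qquad(\mathcal P^\ell C)_{aa'}(z,z')\equiv\frac1H\sum_{j,b,b'}P^{\ell j}_{ab}P'^{\ell j}_{a'b'}\,C_{bb'}(z,z'),$$

and let $s_v'$ be $s_v$ evaluated at $\alpha'$. Starting from $C_{h^0}=\dot C_{h^0}=\langle x_a,x'_{a'}\rangle$, set

$$
\begin{aligned}
\Sigma^\ell&=s_{h^{\ell-1}}s'_{h^{\ell-1}}C_{h^{\ell-1}},&\Lambda^\ell&=s_{h^{\ell-1}}s'_{h^{\ell-1}}\dot C_{h^{\ell-1}},\\
C_{g^\ell}&=C_{h^{\ell-1}}+\mathcal P^\ell\Sigma^\ell,&\dot C_{g^\ell}&=\dot C_{h^{\ell-1}}+\mathcal P^\ell(2\Sigma^\ell+\Lambda^\ell),\\
C_{y^\ell}&=1+s_{g^\ell}s'_{g^\ell}C_{g^\ell},&\dot C_{y^\ell}&=C_{y^\ell}+s_{g^\ell}s'_{g^\ell}\dot C_{g^\ell},\\
C_{h^\ell}&=C_{g^\ell}+\Phi_0^\ell,&\dot C_{h^\ell}&=\dot C_{g^\ell}+\Phi^\ell_0+\Phi_1^\ell\,\dot C_{y^\ell}.
\end{aligned}\tag{E1}
$$

Here $\Phi^\ell_r\equiv\mathbb E[\phi^{(r)}(y(\alpha))\phi^{(r)}(y(\alpha'))]$ for a centered Gaussian field $y$ with covariance $C_{y^\ell}$. The first line also applies with $\ell=L+1$.

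## S2 Preliminaries

### S2.1 Standard facts

The Sobolev facts below hold on a box by the extension theorem; see Taylor (2011, Chapter 13) and Edmunds and Triebel (1996).

**(F1)** We have $\|uv\|\le C\|u\|\|v\|$ in $\mathbb A$. Call $\psi:\mathcal Z\times\mathbb R^r\to\mathbb R$ *admissible* if it is smooth and all its derivatives have polynomial growth. For such $\psi$, Moser's inequality gives $\|\psi(\cdot,u)\|\le C(1+\|u\|)^C$ on $\mathbb A^r$. By Taylor's formula, $u\mapsto\psi(\cdot,u)$ is smooth, and its derivatives are multiplication by the corresponding derivatives of $\psi$.

**(F2)** For $m'>m$, the $j$-th singular value of the embedding $\mathbb A_{m'}\to\mathbb A_m$ is $O(j^{-(m'-m)/\dim\mathcal Z})$.

**(F3)** A centered Gaussian element $X$ of a Hilbert space satisfies $\|X\|_{L^p}\le C_p\|X\|_{L^2}$. A standard Gaussian matrix with at most $n$ rows and columns has norm $\prec\sqrt n$. A smooth real function $X$ of a standard Gaussian vector satisfies $\|X-\mathbb EX\|_{L^p}\le C_p\|\nabla X\|_{L^p}$, with $C_p$ independent of the dimension (Pisier, 1986).

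**(F4)** For i.i.d. Hilbert-valued $X_i$ and $p\ge2$, Rosenthal's inequality (Pinelis, 1994) gives

$$\Big\|\frac1\nu\sum_{i\le\nu}(X_i-\mathbb EX_i)\Big\|_{L^p}\le C_p\big(\nu^{-1/2}\|X_1\|_{L^2}+\nu^{1/p-1}\|X_1\|_{L^p}\big).$$

### S2.2 Programs

We use an $\mathbb A$-valued version of the programs of Yang (2019). A *program* is a finite list of operations, independent of $n$, that produces vectors in $\mathbb A^\nu$ with $\nu\in\{n,d\}$. Each parameter block $B$ appears in exactly one operation. To each vector $v$ we attach a random element $\bar v$ of $\mathbb A$, its *limiting neuron*.

- **(I) Input.** $v=B$ is a parameter vector, whose entries are viewed as constant functions. Then $\bar v$ is a new independent $N(0,1)$ variable.
- **(M) Matrix.** $(v^1,\dots,v^r)=n^{-1/2}B(u^1,\dots,u^r)$, where the inputs have length $\nu$. Then $\bar v\in\mathbb A^r$ is a new independent centered Gaussian element with covariance $(\nu/n)\mathbb E[\bar u\otimes\bar u]$.
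- **(A) Average.** $v_i=\nu^{-1}\sum_{i'}u_{i'}$ for every $i$. Then $\bar v=\mathbb E\bar u$.
- **(C) Coordinatewise map.** $v_i=\psi(\cdot,u^1_i,\dots,u_i^r)$ with $\psi$ admissible. Then $\bar v=\psi(\cdot,\bar u^1,\dots,\bar u^r)$.

By (F1), (F3) and induction, every limiting neuron has all moments in every $\mathbb A_{m'}$.

The clamped network is a program. Attention mixing is of type (C), because $P$ is part of $z$. Normalization consists of squaring, averaging and applying $(h,t)\mapsto h\chi(t)$, where $\chi$ is an admissible extension of $(\gamma+t)^{-1/2}$ from $t\ge0$.

We place the following operations last: the queries $q_a$, the input $w$, and the entrywise products $q_a\odot k_b$ and $w\odot u_T^{L+1}$. Each component of $\hat G_n$ is $\nu^{-1/2}$ times the sum of the entries of one such product. We call the earlier operations the *body*. The body involves neither $W_Q$ nor $w$.

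## S3 Coupling lemmas and their proofs

### S3.1 Lemma statements

**Lemma S1 (Square roots of empirical covariances).** *Let $\mathbb H=\mathbb A^r$ and $\nu\in\{n,d\}$. Let $\xi_1,\dots,\xi_\nu\in\mathbb H$ be i.i.d. from a fixed law with all moments in every $\mathbb A_{m'}^r$, and put $K=\mathbb E[\xi_1\otimes\xi_1]$. Suppose $u\in\mathbb H^\nu$ satisfies $|u-\xi|\prec1$. Then there is an operator $A$ on $\mathbb H$, determined by $(u,\xi)$, such that*

$$AA^*=\frac1\nu\sum_iu_i\otimes u_i\qquad\text{and}\qquad\|A-K^{1/2}\|_{\mathrm{HS}}\prec n^{-1/2}.$$

**Lemma S2 (Coupling of neurons).** *A program with standard Gaussian parameters can be coupled with i.i.d. copies, indexed by $i$, of the family of its limiting neurons so that $\sum_i\|v_i-\bar v_i\|^2\prec1$ for every vector $v$. In particular, $|v|_\infty\prec1$.*

**Lemma S3 (Coupling of readouts).** *Let $(u^a)$ and $(k^b)$ be finite families of program vectors of lengths $n$ and $d$. Let $w$ and $Q$ be independent standard Gaussian arrays, independent of the program. The families*

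$$n^{-1/2}\sum_iw_iu^a_i\qquad\text{and}\qquad \mathcal T_Q(u^a,k^b)\equiv(nd)^{-1/2}\sum_{i,i'}Q_{i'i}\,u^a_ik^b_{i'}$$

*can be coupled, with error $\prec n^{-1/2}$ in $\mathbb A$, to centered Gaussian fields with respective covariances*

$$\mathbb E[\bar u^a(z)\bar u^{a'}(z')]\qquad\text{and}\qquad\mathbb E[\bar u^a(z)\bar u^{a'}(z')]\;\mathbb E[\bar k^b(z)\bar k^{b'}(z')].$$

*This holds jointly for finitely many independent arrays, and different arrays give independent limits.*

### S3.2 Proof of Lemma S1

Let $\hat K=\nu^{-1}\sum_i\xi_i\otimes\xi_i$. Let $(e_j)$ be an orthonormal eigenbasis of $K$ with eigenvalues $\mu_j$. By (F2), the eigenvalues other than the $J$ largest sum to at most $C_qJ^{-q}$, for every $q$. Taking $J=\lceil n^\varepsilon\rceil$ gives $\sum_j\min(1,n\mu_j)\prec1$. Hence the set $I=\{j:\mu_j\ge1/n\}$ satisfies

$$|I|\prec1,\qquad\sum_{j\notin I}\mu_j\prec n^{-1}.$$

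We have $(\hat K-K)e_j=(\hat K^{1/2}+\sqrt{\mu_j})(\hat K^{1/2}-K^{1/2})e_j$ and $\hat K^{1/2}\succeq0$. Let $\pi$ be the projection onto the closed span of $\{e_j:j\notin I\}$. Then

$$\|\hat K^{1/2}-K^{1/2}\|_{\mathrm{HS}}^2\le\sum_{j\in I}\frac{\|(\hat K-K)e_j\|^2}{\mu_j}+\frac1\nu\sum_i\|\pi\xi_i\|^2+\sum_{j\notin I}\mu_j.\tag{E2}$$

For $j\in I$, apply (F4) to $X_i=\xi_i\langle\xi_i,e_j\rangle/\sqrt{\mu_j}$. Here $\|X_i\|\le\sqrt n\|\xi_i\|^2$, and

$$\mathbb E\|X_i\|^2\le n^{2\varepsilon}+n\,\mathbb E\big[\|\xi_i\|^4;\|\xi_i\|>n^\varepsilon\big]=O(n^{2\varepsilon}).$$

Since $p$ can be taken arbitrarily large, each term of the first sum in (E2) is $\prec n^{-1}$, uniformly in $j$.

Next take $X_i=\|\pi\xi_i\|^2$. Its mean is $\prec n^{-1}$, and the same truncation gives $\mathbb EX_i^2\prec n^{-1}$. All its moments are bounded, so (F4) shows that the second term of (E2) is $\prec n^{-1}$. Thus $\|\hat K^{1/2}-K^{1/2}\|_{\mathrm{HS}}\prec n^{-1/2}$.

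Let $X_u,X_\xi:\mathbb R^\nu\to\mathbb H$ have columns $u_i/\sqrt\nu$ and $\xi_i/\sqrt\nu$. Polar decomposition gives $X_\xi=\hat K^{1/2}U$, where $U:\mathbb R^\nu\to\mathbb H$ is an isometry whose range contains that of $\hat K$. Put $A=X_uU^*$. Then $AA^*=X_uX_u^*$, and

$$\|A-\hat K^{1/2}\|_{\mathrm{HS}}=\|(X_u-X_\xi)U^*\|_{\mathrm{HS}}=\nu^{-1/2}|u-\xi|\prec n^{-1/2}.\qquad\square$$

### S3.3 Proof of Lemma S2

We induct over the operations. At each stage, the coupling bound and $\max_i\|\bar v_i\|\prec1$ imply $|v|_\infty\prec1$.

Operation (I) is exact. For (A), the error is at most $|u-\bar u|+\sqrt\nu\,\|\nu^{-1}\sum_i\bar u_i-\mathbb E\bar u\|$, which is $\prec1$ by (F4). For (C), fact (F1) bounds the error by $C(1+|u|_\infty+|\bar u|_\infty)^C|u-\bar u|\prec1$.

For (M), take $A$ and $K$ from Lemma S1 with $\xi_i=\bar u_i$. Let $\zeta_i$ be independent Gaussian white noises on $\mathbb A^r$, independent of everything constructed so far. Set

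$$v_i=(\nu/n)^{1/2}A\zeta_i,\qquad\bar v_i=(\nu/n)^{1/2}K^{1/2}\zeta_i.$$

Given the past, $v$ has the law of $n^{-1/2}Bu$ with $B$ standard Gaussian. We draw $B$ from its conditional law given $u$ and $v$. It is then standard Gaussian and independent of the past. The $\bar v_i$ are i.i.d., independent of the past, and have the required law. Finally, (F3) gives $\|v_i-\bar v_i\|\prec n^{-1/2}$ uniformly in $i$, so $|v-\bar v|\prec1$. $\square$

### S3.4 Proof of Lemma S3

Use the coupling of Lemma S2 and condition on it. The first readout is a single row of an operation (M), which was just treated.

For the second, take independent standard normal variables $\zeta_{jj'}$ and orthonormal bases $(e_j)$, $(e'_{j'})$. For Hilbert–Schmidt operators $A,A'$, define

$$X^{ab}(A,A')\equiv\sum_{j,j'}\zeta_{jj'}(Ae_j)^a(A'e'_{j'})^b.$$

This Gaussian field is bilinear in $(A,A')$. Its covariance kernel is the product of the kernels of $AA^*$ and $A'A'^*$. By (F1),

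$$\mathbb E_\zeta\|X(A,A')\|^2\le C\|A\|^2_{\mathrm{HS}}\|A'\|^2_{\mathrm{HS}}.$$

Take $(A,K)$ and $(A',K')$ from Lemma S1 for $u$ and $k$. Then $X(A,A')$ has the conditional law of $\mathcal T_Q$, and $X(K^{1/2},K'^{1/2})$ has the claimed limiting law. Their difference is

$$X(A-K^{1/2},A')+X(K^{1/2},A'-K'^{1/2}),$$

whose norm is $\prec n^{-1/2}$. Draw $Q$ from its conditional law as before, and use independent noises for different arrays. $\square$

## S4 Proof of Theorem 1

### S4.1 Proof roadmap

Write $\mathcal B_R=\{\theta:|\theta-\theta_0|\le R\}$. We prove three estimates, each for every admissible order $m$.

- **Step 1:** $\|\hat G_n(\theta_0)-G_0\|\prec n^{-1/2}$ under a suitable coupling.
- **Step 2:** $\sup_{\mathcal B_R}\|D\hat G_n\|\prec1$ and $\sup_{\mathcal B_R}\|D^2\hat G_n\|\prec n^{-1/2}$.
- **Step 3:** $\|\hat\Theta_n(\theta_0)-\Theta\|\prec n^{-1/2}$.

They imply the theorem, because on $\mathcal B_R$,

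$$\|\hat\Theta_n(\theta)-\hat\Theta_n(\theta_0)\|\le2R\sup_{\mathcal B_R}\|D\hat G_n\|\,\sup_{\mathcal B_R}\|D^2\hat G_n\|.$$

### S4.2 Proof of Step 1

The clamped scores are $\mathcal T_{W_Q^{\ell j}}(u_a^\ell,k_b^{\ell j})$, and the output is $n^{-1/2}\sum_iw_iu^{L+1}_{T,i}$. The arrays $W_Q^{\ell j}$ and $w$ are independent of one another and of the body, so Lemma S3 applies.

By the rules of Section S2.2, the second-moment kernels of $\bar h^\ell,\bar g^\ell,\bar y^\ell$ obey the left column of (E1). Both $\bar u^\ell$ and $\bar k^{\ell j}$ have kernel $\Sigma^\ell$. The limit is therefore $G_0$.

### S4.3 Proof of Step 2

Add a perturbation $e^v\in\mathbb A^\nu$ to each vector $v$ immediately after it is computed. We differentiate in $(\theta,e)$, always at $e=0$. All bounds below are uniform on $\mathcal B_R$.

**First derivatives.** We claim that $\|Dv\|\prec1$ and $|v|_\infty\prec1$ for each vector $v$, and argue by induction. Operations (I) and (A) are linear with bounded norm. For (C), the derivative has norm at most $C(1+|u|_\infty)^C$. For (M), the first variation satisfies

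$$n^{-1/2}|\dot Bu+B\dot u|\le\|\dot B\|_{\mathrm{HS}}\,|u|_\infty+n^{-1/2}(\|B_0\|+R)\,|\dot u|,$$

where $B_0$ is the initial matrix. Thus $\|Dv\|\prec1$. Lemma S2 then gives

$$|v(\theta)|_\infty\le|v(\theta_0)|_\infty+R\sup_{\mathcal B_R}\|Dv\|\prec1.$$

The map $v\mapsto\nu^{-1/2}\sum_iv_i$ has norm one, so $\|D\hat G_n\|\prec1$.

**Second derivatives.** Let $\beta^v$ be the derivative of $\hat G_n$ in $e^v$, so that $\|\beta^v\|\prec1$. The derivative of each operation in its vector inputs commutes with multiplication by elements of $\mathbb A$. Hence $\beta^v[e]=\sum_i\beta_i^ve_i$, where $\beta_i^v\in\mathbb G$ is the response to adding the constant function $1$ to entry $i$. Put

$$b_v\equiv\sup_{\mathcal B_R}\max_i\|\beta_i^v\|.$$

Second variations obey the same linear recursion as first variations, with the second derivative of each operation as a source term. For unit directions $\delta,\delta'$, this gives

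$$D^2\hat G_n[\delta,\delta']=\sum_v\beta^v[\rho^v],\tag{E3}$$

where $\rho^v$ is the second derivative of the operation producing $v$, applied to the first variations of its inputs.

For (I) and (A), we have $\rho^v=0$. For (M), the vector $\rho^v=n^{-1/2}(\dot B\dot u'+\dot B'\dot u)$ has norm $\prec n^{-1/2}$. For (C), fact (F1) and Cauchy–Schwarz give

$$\|\beta^v[\rho^v]\|\le Cb_v(1+|u|_\infty)^C|\dot u||\dot u'|.$$

There is therefore a single $\Xi\prec1$ such that

$$\|D^2\hat G_n[\delta,\delta']\|\le\Xi\Big(n^{-1/2}+\sum_{v'\text{ of type (C)}}b_{v'}\Big).\tag{E4}$$

If $\delta$ perturbs only $e^v$, then only operations after $v$ contribute to (E3). Integrating along segments from $\theta_0$ yields

$$b_v\le\max_i\|\beta^v_i(\theta_0)\|+CR\,\Xi\Big(n^{-1/2}+\sum_{v'\text{ of type (C), after }v}b_{v'}\Big).\tag{E5}$$

**Sensitivities at initialization.** We show that $\max_i\|\beta_i^v(\theta_0)\|\prec n^{-1/2}$ for each $v$ of type (C). For the final products this holds by the definition of $\hat G_n$.

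Suppose $v$ is in the body, and let dots denote the variation caused by adding $1$ to $v_i$. The components of $\beta^v_i(\theta_0)$ are

$$n^{-1/2}\sum_{i'}w_{i'}\dot u^{L+1}_{T,i'}\qquad\text{and}\qquad\mathcal T_{W_Q}(\dot u_a,k_b)+\mathcal T_{W_Q}(u_a,\dot k_b).$$

Given the parameters of the body, these are centered Gaussian elements of $\mathbb A$. Their second moments are at most

$$\frac{|\dot u_T^{L+1}|^2}{n}\qquad\text{and}\qquad C\,\frac{|\dot u_a|^2|k_b|^2+|u_a|^2|\dot k_b|^2}{nd}.$$

Both are $\prec n^{-1}$ uniformly in $i$, by the first-derivative bounds. Fact (F3) proves the claim.

Backward induction in (E5) now gives $b_v\prec n^{-1/2}$ for each $v$ of type (C). Substituting into (E4) completes Step 2.

### S4.4 Proof of Step 3

**Concentration.** By (F2), choose $m'$ so that the embedding $\mathbb A_{m'}\to\mathbb A_m$ is Hilbert–Schmidt. Let $(e_j)$ be an orthonormal basis of $\mathbb G$. Let $\sigma_j$ be the norm of the functional $\langle e_j,\cdot\rangle$ on the space of order $m'$, so that $\sum_j\sigma_j^2<\infty$.

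The entry $X_{jj'}=\langle e_j,\hat\Theta_ne_{j'}\rangle$ is the inner product of the $\theta$-gradients of $\langle e_j,\hat G_n\rangle$ and $\langle e_{j'},\hat G_n\rangle$. Hence

$$|\nabla_\theta X_{jj'}|\le2\sigma_j\sigma_{j'}\|D\hat G_n\|_{m'}\|D^2\hat G_n\|_{m'}.$$

Step 2 at order $m'$ and (F3) give $\|X_{jj'}-\mathbb EX_{jj'}\|_{L^p}\le C\sigma_j\sigma_{j'}n^{-1/2+\varepsilon}$. Summing the squares by Minkowski's inequality, we obtain

$$\|\hat\Theta_n(\theta_0)-\mathbb E\hat\Theta_n(\theta_0)\|_{\mathrm{HS}}\prec n^{-1/2}.\tag{E6}$$

**The mean.** Let $\dot\theta$ be an independent copy of $\theta_0$, and let dots now denote derivatives in the direction $\dot\theta$. Then $\mathbb E\hat\Theta_n(\theta_0)=\mathbb E[\dot G\otimes\dot G]$, where $\dot G=D\hat G_n(\theta_0)[\dot\theta]$.

The body and its derivative together form a program. For (M), apply $B$ once to the enlarged family $(u,\dot u)$, apply $\dot B$ once to $u$, and form $\dot v=n^{-1/2}(B\dot u+\dot Bu)$. The derivatives of (I), (A) and (C) are operations of the same types. The components of $\dot G$ are

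$$
\begin{aligned}
\dot F&=n^{-1/2}\sum_i\big(\dot w_iu^{L+1}_{T,i}+w_i\dot u^{L+1}_{T,i}\big),\\
\dot S_{ab}&=\mathcal T_{\dot W_Q}(u_a,k_b)+\mathcal T_{W_Q}(\dot u_a,k_b)+\mathcal T_{W_Q}(u_a,\dot k_b).
\end{aligned}\tag{E7}
$$

Lemma S3 couples $\dot G$, with error $\prec n^{-1/2}$, to a centered Gaussian element $\dot G_\infty\in\mathbb G$ with independent blocks. Therefore

$$\|\mathbb E\hat\Theta_n(\theta_0)-\mathrm{Cov}(\dot G_\infty)\|\prec n^{-1/2}.\tag{E8}$$

**Identification.** A body vector $u$ does not depend on $\dot\theta$, while a derivative $\dot v$ is odd in $\dot\theta$. For vectors of equal length, $\mathbb E[\nu^{-1}\sum_iu_i(z)\dot v_i(z')]=0$. By Lemma S2, the limiting neurons of $u$ and $\dot v$ are orthogonal in $L^2$.

This has two consequences. The derivative of the mean square in each normalization has limit zero. Also, the jointly Gaussian limiting neurons of $y^\ell$ and $\dot y^\ell$ are independent.

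An operation (M) sends the second-moment kernels $(C,\dot C)$ of a vector and its derivative to $(\nu/n)(C,C+\dot C)$. Together, these facts give the right column of (E1). In particular, $\dot u^\ell$ has limiting kernel $\Lambda^\ell$, and $\dot k^{\ell j}$ has limiting kernel $\Sigma^\ell+\Lambda^\ell$. The cross terms in (E7) vanish by orthogonality, so $\mathrm{Cov}(\dot G_\infty)=\Theta$. Combining (E6) and (E8) completes the proof. $\square$

## S5 Proof of Theorem 2

Write $G^n_t=\hat G_n(\theta_t)$ and $\Delta_t=\|G_t^n-G_t\|$. By (4),

$$\frac{dG^n_t}{dt}=-\hat\Theta_n(\theta_t)\nabla\mathcal L(G^n_t).\tag{E9}$$

**Part 1.** The map $\nabla\mathcal L$ is bounded and Lipschitz on bounded sets, so (2) and (5) have unique local solutions. Along them, the loss decreases at rates $|d\theta_t/dt|^2$ and $\|\Theta^{1/2}\nabla\mathcal L(G_t)\|^2$, respectively. Since $\mathcal L\ge0$, Cauchy–Schwarz gives

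$$|\theta_t-\theta_0|^2\le t\,\mathcal L(G^n_0),\qquad\|G_t-G_0\|^2\le t\,\|\Theta\|\,\mathcal L(G_0).$$

Both solutions are therefore global.

Fix $A>0$ and choose $R$ with $R^2>\tau\sup_{\|G\|\le A+1}\mathcal L(G)$. Work on the event $\{\|G_0\|\le A,\ \delta_n(R)\le1\}$. Then $\theta_t\in\mathcal B_R$ for $t\le\tau$, and $\|D\hat G_n\|\le C_0\equiv(\|\Theta\|+1)^{1/2}$ on $\mathcal B_R$. Hence $G_t^n$ and $G_t$ stay in a deterministic ball. Subtracting (5) from (E9) gives

$$\Delta_t\le\delta_n(R)+C\int_0^t\big(\Delta_s+\delta_n(R)\big)\,ds.$$

By Gronwall's inequality and (4), we get $\sup_{t\le\tau}\mathcal E_n(t)\le C\delta_n(R)$. By Theorem 1, the excluded event has probability at most $\mathbb P(\|G_0\|>A)+o(1)$. Since $A$ is arbitrary, the claim follows.

**Part 2.** Define deterministic constants by

$$A_0=A+1,\qquad R_t=\eta C_0\sup_{\|G\|\le A_t}\|\nabla\mathcal L(G)\|,\qquad A_{t+1}=A_t+C_0R_t.$$

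Let $R$ be the sum of the $R_t$ over the steps taken. On the same event as before, induction gives $|\theta_{t+1}-\theta_t|\le R_t$ and $\|G^n_t\|,\|G_t\|\le A_t$. Taylor's formula and the definition of $\delta_n(R)$ yield

$$\|G^n_{t+1}-G^n_t+\eta\Theta\nabla\mathcal L(G^n_t)\|\le C\delta_n(R).$$

Thus $\Delta_{t+1}\le C(\Delta_t+\delta_n(R))$, and we conclude as in Part 1. $\square$

## S6 Proof of Theorem 3

### S6.1 Positivity of the kernel

**Lemma S4 (Tokens remain separated).** *Let $v=h^\ell$ or $v=g^\ell$. If $x_a\ne x'_{a'}$, then $s_v\bar v(\alpha)\neq s_v'\bar v(\alpha')$ in $L^2$, whatever $P$ and $P'$ are. If $x_a\ne0$, then $\bar v(\alpha)\neq0$.*

*Proof.* By (E1), the kernel $C_v-C_{h^0}$ is positive semidefinite. Hence $\mathbb E(\bar v(\alpha)-\bar v(\alpha'))^2\ge|x_a-x'_{a'}|^2$ and $\mathbb E\bar v(\alpha)^2\ge|x_a|^2$. The normalization is the map $\xi\mapsto\xi/(\gamma+\mathbb E\xi^2)^{1/2}$ on $L^2$, which is injective because $\gamma>0$. $\square$

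**Lemma S5 (Uniform positivity).** *If the last tokens are distinct, there is $\lambda>0$ such that, for every $G\in\mathbb G$,*

$$\mathsf K(G)\equiv\big(\langle\nabla\Gamma_{x^i}(G),\Theta\nabla\Gamma_{x^{i'}}(G)\rangle\big)_{i,i'\le N}\succeq2\lambda I.$$

*Proof.* Put $z_i=(x^i,\Pi_{x^i}(G))$, $y_i=\bar y^L_T(z_i)$ and $s_i=s_{h^L}(T,z_i)>0$. The derivative of $\Gamma_{x^i}$ in $F$ is evaluation at $z_i$. Since $\Theta$ is block diagonal, Table 1 and (E1) give

$$\mathsf K(G)\succeq\big(\Sigma^{L+1}_{TT}(z_i,z_{i'})\big)\succeq\big(s_is_{i'}\mathbb E[\phi(y_i)\phi(y_{i'})]\big).$$

The last matrix is continuous in the attention coordinates of $z_1,\dots,z_N$, which range over a compact cube. It suffices to show that it is positive definite at each point of that cube.

We have $y_i=Z_i+c$, where $c$ is a standard normal variable independent of the Gaussian vector $(Z_i)$. By (E1) and Lemma S4, the $Z_i$ are distinct in $L^2$. Thus the $y_i$ are nonzero and pairwise non-proportional. Write $y_i=\langle a_i,\zeta\rangle$ with $\zeta$ a standard Gaussian vector.

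We finish with the classical argument for ridge functions. If $\sum_it_i\phi(\langle a_i,\zeta\rangle)=0$ almost surely, then this holds for all $\zeta$ by continuity. Fix $i$. For each $i'\ne i$, differentiate once in a direction orthogonal to $a_{i'}$ but not to $a_i$. This leaves $t_i\phi^{(N-1)}\equiv0$. Since $\phi$ is not a polynomial, $t_i=0$. $\square$

### S6.2 Convergence and uniform approximation

Let $r_t$ and $r^n_t$ be the residual vectors of the limiting and finite networks. Let $\mathsf K^n_t$ be the matrix of $\hat{\mathcal K}_n(\cdot,\cdot;\theta_t)$ on the training inputs. Then

$$\frac{dr_t}{dt}=-\mathsf K(G_t)r_t,\qquad\frac{dr^n_t}{dt}=-\mathsf K^n_tr_t^n.$$

**Part 1.** Lemma S5 gives $|r_t|\le e^{-2\lambda t}|r_0|$. When $r_t\ne0$,

$$\Big\|\frac{dG_t}{dt}\Big\|\le\|\Theta\|^{1/2}\big(r_t^\top\mathsf K(G_t)r_t\big)^{1/2}\le-\Big(\frac{\|\Theta\|}{\lambda}\Big)^{1/2}\frac{d|r_t|}{dt}.$$

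The path has length at most $(\|\Theta\|/\lambda)^{1/2}|r_0|$. It therefore converges, and its limit has zero residual.

**Part 2.** Fix $A$. Choose $R$ larger than $\lambda^{-1/2}$ times the supremum of the residual norm over $\|G\|\le A+1$. Write $\delta=\delta_n(R)$, and work on $\{\|G_0\|\le A,\ \delta\le\delta_0\}$ for a small constant $\delta_0\le1$.

While $\theta_t\in\mathcal B_R$, the field $G^n_t$ stays in a deterministic ball. Hence $\|\mathsf K^n_t-\mathsf K(G^n_t)\|\le C\delta_0\le\lambda$, and so $\mathsf K_t^n\succeq\lambda I$. As in Part 1, the path of $\theta_t$ has length at most $|r^n_0|/\sqrt\lambda<R$. It never leaves $\mathcal B_R$, it converges, and $|r^n_t|\le e^{-\lambda t}|r_0^n|$. Letting $n\to\infty$ and then $A\to\infty$ proves Part 2.

**Part 3.** On the same event, both trajectories stay in a deterministic ball for all time. Since $\nabla\mathcal L=\sum_ir_i\nabla\Gamma_{x^i}$, equations (5) and (E9) give

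$$\Delta_t\le\delta+C\int_0^t(\Delta_s+\delta)|r_s|\,ds+C\int_0^t|r^n_s-r_s|\,ds.\tag{E10}$$

The difference of the residuals satisfies

$$\frac d{dt}(r^n_t-r_t)=-\mathsf K^n_t(r_t^n-r_t)-\big(\mathsf K_t^n-\mathsf K(G_t)\big)r_t,$$

and $\|\mathsf K^n_t-\mathsf K(G_t)\|\le C(\Delta_t+\delta)$. Because $\mathsf K_t^n\succeq\lambda I$,

$$|r^n_t-r_t|\le C\delta e^{-\lambda t}+C\int_0^te^{-\lambda(t-s)}(\Delta_s+\delta)|r_s|\,ds.$$

Integrate this bound and insert it into (E10). We obtain

$$\Delta_t+\delta\le C\delta+C\int_0^t(\Delta_s+\delta)e^{-2\lambda s}\,ds.$$

The weight is integrable, so Gronwall's inequality gives $\sup_{t\ge0}\Delta_t\le C\delta$. Identity (4) and Theorem 1 finish the proof. $\square$

## S7 Proof of Theorem 4

### S7.1 Proof preparation

Write $G_0=(S,F)$ and condition on $S$. The law of $F$ is unchanged, by independence. The map $\Pi=\Pi_x$ depends only on $S$, so $z=(x,\Pi(S))$ is now fixed. Let $\partial_e$ denote differentiation in the variable $P$ in direction $e$. Let $\Theta_S$ and $\Theta_F$ be the score and output parts of $\Theta$, and set

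$$p\equiv\nabla_PF(z),\qquad M\equiv D\Pi\,\Theta_S\,D\Pi^*\succeq0.$$

The vector $V\equiv\Theta\nabla\Gamma_x(G_0)$ has components $V_S=\Theta_SD\Pi^*p$ and $V_F=\Theta_F(\cdot,z)$. In particular, $D\Pi[V_S]=Mp$. The chain rule gives

$$\mathcal K_0(x,x)=p^\top Mp+\Theta_F(z,z),\tag{E11}$$

$$\kappa\equiv D^2\Gamma_x[V,V]=\partial^2_{Mp}F(z)+p\cdot D^2\Pi[V_S,V_S]+2\partial_{Mp}V_F(z).\tag{E12}$$

Given $S$, the last two terms of (E12) are functions of $p$ alone. Let $y=\bar y^L_T$, and define the subspace $\mathcal N\equiv\{e:\mathrm{Var}(\partial_ey(z))=0\}$.

**Lemma S6.** *The range of $M$ is not contained in $\mathcal N$.*

*Proof.* Write $\bar u_a=\bar u^L_a(z)$. A perturbation of $S^{L1}$ changes only $P^{L1}$, and the kernels of layer $L$ do not depend on $P^L$. By Table 1,

$$M\succeq J\big(\Sigma^L(z,z)\otimes\Sigma^L(z,z)\big)J^\top,$$

where $J$ is the softmax Jacobian of head $(L,1)$. So for every $\xi\in\mathrm{span}(\bar u_b)$, the range of $M$ contains $e=J\sigma$ with $\sigma_{ab}=\mathbb E[\bar u_a\bar u_T]\,\mathbb E[\bar u_b\xi]$.

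Put $\pi_b=P^{L1}_{Tb}>0$ and $\mu=\sum_b\pi_b\bar u_b$. The last row of $e$ is $e_{Tb}=\mathbb E[\bar u_T^2]\,\pi_b\,\mathbb E[(\bar u_b-\mu)\xi]$. Hence

$$\mathbb E\Big[\xi\sum_be_{Tb}\bar u_b\Big]=\mathbb E[\bar u_T^2]\sum_b\pi_b\big(\mathbb E[(\bar u_b-\mu)\xi]\big)^2.$$

By Lemma S4, $\bar u_T\ne0$ and the $\bar u_b$ are not all equal. Choosing $\xi=\bar u_b-\mu\neq0$ makes the right side positive. It follows from (E1) that

$$\mathrm{Var}(\partial_e\bar g^L_T(z))=H^{-1}\,\mathbb E\Big(\sum_be_{Tb}\bar u_b\Big)^2>0.$$

The derivative of the normalization map on $L^2$ has eigenvalues $s$ and $\gamma s^3$, where $s=s_{g^L}(T,z)$, so it is injective. Therefore $\mathrm{Var}(\partial_ey(z))>0$. $\square$

**Lemma S7.** *If $e\notin\mathcal N$, then $\mathrm{Var}(e\cdot p)>0$ and $\mathrm{Var}(\partial_e^2F(z)\mid p)>0$.*

*Proof.* Let $s=s_{h^L}(T,\cdot)$, a positive deterministic function. By (E1), every linear combination $\mathcal D$ of derivatives at $z$ satisfies

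$$\mathrm{Var}(\mathcal DF)\ge\mathbb E\big(\mathcal D[s\phi(y)]\big)^2.$$

The field $y$ contains an independent Gaussian bias that is constant in $z$. The vector formed by $y(z)$ and its first and second $P$-derivatives therefore has support $\mathbb R\times\mathcal S$, for a linear subspace $\mathcal S$. The linear form $\partial_ey$ is not identically zero on $\mathcal S$.

Take $\mathcal D=\partial_e$ and fix a value of $y(z)$ at which $\phi'\ne0$. Then $\mathcal D[s\phi(y)]$ is an affine function on $\mathcal S$ with nonzero linear part.

Next take $\mathcal D=\partial_e^2-\partial_{e'}$ for any $e'$, and fix a value at which $\phi''\neq0$. Then $\mathcal D[s\phi(y)]$ is a polynomial on $\mathcal S$ with nonzero quadratic part $s\phi''(y)(\partial_ey)^2$.

In both cases we have a continuous function that does not vanish identically on the support, so $\mathrm{Var}(\mathcal DF)>0$. The conditional variance in the lemma equals $\mathrm{Var}((\partial_e^2-\partial_{e'})F(z))$ when $e'$ is the Gaussian regression coefficient. It is therefore positive. $\square$

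### S7.2 Concluding the proof

Let $\Omega=\mathrm{Cov}(\nabla_Py(z))$, whose kernel is $\mathcal N$. By Lemma S7, the kernel of $\mathrm{Cov}(p)$ lies in $\mathcal N$. Thus the support of $p$, which is a linear subspace, contains the range of $\Omega$.

Suppose $M$ mapped this support into $\mathcal N$. Then $\Omega M\Omega=0$, and $M\succeq0$ would force $\Omega M=0$. This contradicts Lemma S6. Hence $Mp\notin\mathcal N$ almost surely, and in particular $Mp\ne0$.

The quadratic form in (E11) is therefore nonconstant on the support of $p$. Its conditional law has no atoms, which proves Part 1.

Given $(S,p)$, Lemma S7 and (E12) show that $\kappa$ is Gaussian with positive variance. Hence $\kappa\neq0$ almost surely. Put $V^i=\Theta\nabla\Gamma_{x^i}(G_0)$, so that $V^1=V$. Equation (5) gives

$$
\begin{aligned}
\frac d{dt}\mathcal K_t(x,x)\Big|_{t=0}&=2\sum_i\big(Y_i-f_0(x^i)\big)\,D^2\Gamma_x[V^i,V],\\
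\frac d{dt}P_t(x)\Big|_{t=0}&=\sum_i\big(Y_i-f_0(x^i)\big)\,D\Pi[V^i_S].
\end{aligned}
$$

Fix $G_0$ and $Y_2,\dots,Y_N$. The two expressions are affine in $Y_1$, with slopes $2\kappa\ne0$ and $Mp\neq0$. Each vanishes for at most one value of $Y_1$. The law of $G_0$ does not depend on the labels, so Fubini's theorem proves Part 2. $\square$
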